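\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\title{Frieze patterns over transcendental rings with two places at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and Pagano have determined the rings of algebraic numbers with finitely many non-zero frieze patterns in each height, leaving open the case of transcendental entries. We consider rings of algebraic functions with poles at two rational points of a curve of arbitrary genus. If the field of constants is $\Q$ or imaginary quadratic, we show that all non-zero frieze patterns are constant as soon as an explicit invariant of the ring is large. For $\Z[t,N/t]$ we prove that there are finitely many non-zero frieze patterns in each height if $|N|\ge4$, and only (twisted) Conway-Coxeter frieze patterns if $|N|\ge9$. The latter gives an analogue of Nagao's amalgam theorem. The proofs rest on a maximum principle for determinants on a product of two trees.
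\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Conway and Coxeter \cite{CC73}, the frieze patterns \cite{Cox71} of height $n$ with positive integer entries correspond to the triangulations of an $(n+3)$-gon. In particular there are finitely many. When the integers are replaced by another ring $R$, the first thing to decide is whether this finiteness survives.

We write $R^\circ$ for the \emph{frieze subring} of $R$, which is generated by the entries of all non-zero frieze patterns over $R$, and $\cO_d$ for the ring of integers of $\Q(\sqrt d)$. The following is known.
\begin{enumerate}
\item A lattice in $\mathbb{R}$ or $\C$ carries finitely many non-zero frieze patterns of each height \cite[Corollary 3.8]{CH19}.
\item A subring of $\C$ with infinitely many units carries infinitely many of height $1$. The subrings of $\overline{\Q}$ with finitely many units are $\Z$ and the imaginary quadratic orders \cite[Proposition 3.2, Theorem 1.2]{CHP}.
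\item For square-free $d<0$ one has $\cO_d^\circ=\cO_d$ if $d\in\{-1,-2,-3,-7,-11\}$, and $\cO_d^\circ=\Z$ otherwise \cite[Theorem 1.3]{CHP}.
\end{enumerate}
If $R^\circ=\Z$, then every non-zero frieze pattern over $R$ is a Conway-Coxeter frieze pattern, possibly twisted by signs \cite[Section 4]{CHP}.

Cuntz, Holm and Pagano point out that transcendental entries change the problem, and they exclude them. The proofs of (1) and (3) use an absolute value for which the non-zero elements of the ring are bounded away from zero. A norm or degree function of this kind also underlies the results on polynomial rings in \cite{Nag59,Coh66,Mab} and on normed division rings in \cite{CHJ26}. For rings of functions on a curve, this method works when there is one place at infinity.

In this paper we treat two places at infinity. A typical example is
\[ \Z[t,N/t]\cong\Z[x,y]/(xy-N), \]
where $t$ is transcendental and $N\ne0$. The degree at either place is unbounded below on this ring. Moreover, by (2), for all but finitely many algebraic numbers $\alpha\neq0$ the specialization $\Z[\alpha,N/\alpha]$ has infinitely many frieze patterns of height $1$. Our first main result shows that the dichotomy for algebraic numbers nevertheless extends to such rings, in every genus, once their generators are scaled. It is proven in Section \ref{sec:curves}.

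\begin{Theorem}\label{thm:main}
Let $F\subseteq\C$ be an algebraic function field in one variable whose field of constants is a number field $K$. Let $f_1,\dots,f_r\in F$ have no poles outside two places of degree one. For a positive integer $M$ put $R_M=\cO_K[Mf_1,\dots,Mf_r]$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] For some $M$, there are finitely many non-zero frieze patterns over $R_M$ in each height.
\item[(ii)] $K$ is $\Q$ or an imaginary quadratic field.
\end{enumerate}
If they hold, then $M$ can be chosen such that
\[ R_M^\circ=\begin{cases}\cO_K&\text{if }K=\Q(\sqrt d)\text{ with }d\in\{-1,-2,-3,-7,-11\},\\ \Z&\text{otherwise.}\end{cases}\]
\end{Theorem}

This follows from Theorem \ref{thm:general}, which says that a non-constant frieze pattern forces an explicit invariant $\nu$ of the ring to be bounded in terms of the complex curve alone. The bound does not depend on the height of the frieze pattern. For $\Z[t,N/t]$ the invariant is $|N|$, and we obtain small constants. The next theorem is proven in Section \ref{sec:laurent}, along with a version over $\cO_d$.

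\begin{Theorem}\label{thm:laurent}
Let $t\in\C$ be transcendental, $N$ a non-zero integer and $R=\Z[t,N/t]$.
\begin{enumerate}
\item[(a)] If $|N|\le3$, then $R^\circ=R$.
\item[(b)] If $|N|\ge4$, then there are finitely many non-zero frieze patterns over $R$ in each height.
\item[(c)] If $|N|\ge9$, then $R^\circ=\Z$.
\end{enumerate}
\end{Theorem}

Frieze patterns are relations in the group $E_2(R)$ generated by the elementary matrices. Thus part (c) yields an analogue of Nagao's decomposition of $\SL_2(k[t])$ for a field $k$ \cite{Nag59}. Here $B$ denotes the upper triangular subgroup of $\SL_2$.

\begin{Corollary}\label{cor:nagao}
For $R=\Z[t,N/t]$ with $|N|\ge9$ we have $E_2(R)=\SL_2(\Z)*_{B(\Z)}B(R)$.
\end{Corollary}

These results do not settle the finiteness question for all subrings of $\C$. It remains open even for $\Z[t,2/t]$ and $\Z[t,3/t]$; see Remark \ref{rem:open}.

The idea of the proofs is as follows. A non-constant frieze pattern gives a closed path in the product of the trees at the two places, and we fill this path with squares. To the vertices we attach determinants, normalized by means of the integral structure of the ring. If $\nu$ is large, a quadratic identity prevents these determinants from having a maximum on the filling.

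Several ingredients have a long history. Our determinant is a form of the tau function of Sato and Segal--Wilson \cite{SW85}, and the quadratic identity is of the type of the Desnanot--Jacobi and Fay identities \cite{Fay73}. Averaging over the Jacobian is familiar from Arakelov theory \cite{Fal84}. Looking at the link of a highest vertex is the basic step of combinatorial Morse theory \cite{BB97}. Bux and Wortman \cite{BW06} used the same product of trees to study $\SL_2(\Z[t,t^{-1}])$. For recent work on elementary generation over Laurent polynomial rings see \cite{Abr26}, and for frieze patterns as closed paths in Farey graphs see \cite{SSZ}.

\section{Lattices and determinants}\label{sec:det}

In this section we construct the function to which the maximum principle will be applied. Its properties are collected in Proposition \ref{prop:Phi}.

Let $K\subseteq\C$ be $\Q$ or an imaginary quadratic field, and let $A$ be its ring of integers. Let $X$ be a compact Riemann surface of genus $g$, and let $z_p,z_q$ be formal local parameters at two distinct points $p,q\in X$.

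\begin{Definition}
We denote by $R=R(z_p,z_q)$ the ring of meromorphic functions on $X$ which have no poles outside $\{p,q\}$ and whose Laurent expansions at $p$ and $q$ lie in $A((z_p))$ and $A((z_q))$.
\end{Definition}

The constant functions in $R$ are the elements of $A$.

\subsection*{Volumes}
Let $H$ be a finitely generated torsion-free $A$-module of rank $r$. There is a unique norm on the line $\bigwedge^r(H\otimes_A\C)$ with
\[ |\omega|=\bigl[\textstyle\bigwedge^rH:A\omega\bigr]^{1/[K:\Q]}\qquad\text{for }0\ne\omega\in\bigwedge^rH. \]
Thus $|\det|$ is defined for a linear map between two such complex spaces of equal dimension. These norms are multiplicative in short exact sequences of torsion-free modules, and an inclusion of finite index has $|\det|\ge1$.

Let $r=2$ and let $\ell\subseteq H\otimes_AK$ be a line. A \emph{primitive vector} of $\ell$ is a vector in $\ell\otimes_K\C$ of norm one with respect to $\ell\cap H$. Primitive vectors $x,x'$ of distinct lines satisfy
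\begin{equation}\label{eq:discrete}
|x\wedge x'|\ge1,
\end{equation}
and $|x\wedge x'|$ is an integer if $A=\Z$.

\subsection*{The two trees}
Let $z$ be $z_p$ or $z_q$. A \emph{lattice} is a $K[[z]]$-submodule $\Lambda\subseteq K((z))^2$ with a basis $e_1,e_2$. Its \emph{index} is $\ind\Lambda=-\ord\det(e_1,e_2)$. For lattices $\Lambda'\subseteq\Lambda$ we always measure volumes in $\Lambda/\Lambda'$ by means of
\[ \bigl(\Lambda\cap A((z))^2\bigr)\big/\bigl(\Lambda'\cap A((z))^2\bigr). \]
This torsion-free module is finitely generated, being a subquotient of $z^{-k}A[[z]]^2/z^kA[[z]]^2$ for large $k$. It spans $\Lambda/\Lambda'$ because every class is represented by a pair of Laurent polynomials.

Let $T_p$ be the graph of the lattices at $p$ of index $0$ or $1$, and $T_q$ the graph of the lattices at $q$ of index $0$ or $-1$, with edges given by inclusion. Every homothety class has exactly one such representative, so these are the usual trees \cite[Chapter II, \S1]{Ser80}. We regard $T_p\times T_q$ as a square complex. A vertex $v=(\Lambda_p,\Lambda_q)$ is \emph{even} if its indices are $(0,0)$ or $(1,-1)$. We then say that it has \emph{type} $0$ or $1$, respectively, and put
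\[
(U_p,U_q)=\begin{cases}
(z_p^{-1}\Lambda_p/\Lambda_p,\ \Lambda_q/z_q\Lambda_q)&\text{in type }0,\\
(\Lambda_p/z_p\Lambda_p,\ z_q^{-1}\Lambda_q/\Lambda_q)&\text{in type }1.
\end{cases}
\]
The edges at $v$ correspond to the lines in $U_p$ and the lines in $U_q$. We name each of them by a primitive vector. The squares at $v$ correspond to pairs $(x,y)$, with $x$ from $U_p$ and $y$ from $U_q$. The corner of such a square opposite to $v$ is an even vertex of the other type, denoted by $v(x,y)$. The base vertex is $o=(K[[z_p]]^2,K[[z_q]]^2)$.

\subsection*{Determinants}
Put $V=\C((z_p))^2\oplus\C((z_q))^2$. For any pair of lattices $v=(\Lambda_p,\Lambda_q)$ let $\Lambda_v\subseteq V$ be the sum of their spans over $\C[[z_p]]$ and $\C[[z_q]]$.

Fix $P_0\in X\setminus\{p,q\}$. Let $W\subseteq V$ be the space of pairs of meromorphic functions which are holomorphic outside $\{p,q,P_0\}$ and have order at least $1-2g$ at $P_0$. For a tuple $P=(P_1,\dots,P_g)$ of distinct points outside $\{p,q,P_0\}$, let $W_P\subseteq W$ consist of the pairs vanishing at all the $P_j$, and put
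\[ D_P=(2g-1)P_0-P_1-\dots-P_g. \]
By Jacobi inversion, a general divisor class of degree $g-1$ contains exactly one $D_P$. Let $\mu$ be the probability measure on $X^g$ obtained by pulling back the Haar measure under $P\mapsto[D_P]$ and normalizing. For $g=0$ there is only the empty tuple, and all integrals below can be omitted.

Suppose that the two indices of $v$ add up to zero. Then the kernel and the cokernel of $W_P\oplus\Lambda_v\to V$ have the same finite dimension. For $v=o$ this is the Riemann-Roch theorem for $D_P$, and the general case follows by comparing $\Lambda_v$ with $\Lambda_o$. We call $v$ \emph{regular for $P$} if $W_P\cap\Lambda_v=0$, or equivalently if $V=W_P\oplus\Lambda_v$. We call $v$ \emph{regular} if this holds for some $P$. For example $o$ is regular, since a general divisor class of degree $g-1$ is not effective.

If $v$ is regular for $P$, then evaluation at $P_1,\dots,P_g$ is an isomorphism $W\cap\Lambda_v\to W/W_P\cong\C^{2g}$. Choose a basis $s_1,\dots,s_{2g}$ of $W\cap\Lambda_v$. Then $v$ is regular for exactly those $P$ at which the $2g\times2g$ determinant
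\[ \Delta(P)=\det\bigl(s_a(P_j)\bigr) \]
does not vanish. By Cramer's rule, the projection $\pi:V\to\Lambda_v$ along $W_P$ depends rationally on $P$.

Let $w$ be another pair with indices adding up to zero, and let $u$ be a pair of lattices contained in both $v$ and $w$. We define
\[ \delta_P(w,v)=\bigl|\det\bigl(\pi:\Lambda_w/\Lambda_u\to\Lambda_v/\Lambda_u\bigr)\bigr|. \]
This does not depend on $u$, and it is non-zero if and only if $w$ is regular for $P$. In that case
\begin{equation}\label{eq:cocycle}
\delta_P(w',v)=\delta_P(w',w)\,\delta_P(w,v).
\end{equation}
If $v$ and $w$ are regular, then $\delta_P(w,v)$ is the absolute value of a non-zero rational function of $P$, so its logarithm is integrable. A matrix $G$ over $R$ with determinant $\pm1$ preserves $W_P$, indices and integral structures. Hence
\begin{equation}\label{eq:invariance}
\delta_P(Gw,Gv)=\delta_P(w,v).
\end{equation}

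Let $v$ be a vertex of type $0$ which is regular for $P$, and put $v^+=(z_p^{-1}\Lambda_p,z_q\Lambda_q)$. For $x\in U_p\otimes\C$ there is a unique element of $W_P$ which lies in the complexification of $z_p^{-1}\Lambda_p\oplus\Lambda_q$ and has class $x$ at $p$. Let $Sx\in U_q\otimes\C$ be its class at $q$. Using a generator of norm one of $\bigwedge^2(U_q\otimes\C)$, we obtain a bilinear form
\[ \beta_v(x,y)=Sx\wedge y, \]
which depends on $P$. For type $1$ we make the same definitions with $p$ and $q$ interchanged, but still write the argument from $U_p$ first. The projection $\pi$ induces the map $-S$. Therefore, for primitive $x$ and $y$,
\begin{equation}\label{eq:beta}
|\beta_v(x,y)|=\delta_P(v(x,y),v),\qquad|\det\beta_v|=\delta_P(v^+,v).
\end{equation}

\begin{Lemma}\label{lem:mean}
For a regular even vertex $v$, the number $\int\log|\det\beta_v|\,d\mu$ depends only on the type of $v$.
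\end{Lemma}

\begin{proof}
Let $v,w$ be regular of type $0$; the other case is symmetric. For general $P$ there are a tuple $P'$ and a function $\varphi$ with divisor $D_{P'}-D_P-p+q$. Multiplication by $\varphi$ maps $W_{P'},\Lambda_v,\Lambda_w$ onto $W_P,\Lambda_{v^+},\Lambda_{w^+}$.

At $p$ and $q$, the function $\varphi$ is the product of $z_p^{-1}$, respectively $z_q$, and an invertible power series. The first factor preserves integral structures. The second acts on a quotient of lattices of dimension $k$ with determinant the $k$-th power of its constant term. Since $v$ and $w$ have the same indices, these contributions cancel, and $\delta_P(v^+,w^+)=\delta_{P'}(v,w)$. Now \eqref{eq:cocycle} gives
\[ \log\delta_P(v^+,v)-\log\delta_P(w^+,w)=\log\delta_{P'}(v,w)-\log\delta_P(v,w). \]
The right hand side has integral zero because $[D_P]\mapsto[D_{P'}]$ is a translation.
\end{proof}

We call these two numbers $k_0$ and $k_1$. To compute them, consider functions $s$ with $\operatorname{div}s\ge-D_P$ outside $\{p,q\}$. For general $P$, exactly one of them is $z_p^{-1}+O(1)$ at $p$ and holomorphic at $q$. Let $\sigma(P)$ be its value at $q$, and define $\sigma'(P)$ by interchanging $p$ and $q$. At $o$ the map $S$ is multiplication by $\sigma$. The vertex
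\[ \bigl(z_p^{-1}K[[z_p]]\oplus K[[z_p]],\ z_qK[[z_q]]\oplus K[[z_q]]\bigr) \]
is regular of type $1$, and there $S$ is diagonal with entries $1/\sigma$ and $\sigma'$. Thus $k_0=2\int\log|\sigma|\,d\mu$ and $k_1=\int\log|\sigma'/\sigma|\,d\mu$.

\begin{Definition}
We put $\nu=\nu(z_p,z_q)=e^{k_0+k_1}=\exp\int\log|\sigma\sigma'|\,d\mu$.
\end{Definition}

For $\lambda,\lambda'\in\C^\times$ the definition shows that
\begin{equation}\label{eq:scaling}
\nu(z_p/\lambda,z_q/\lambda')=|\lambda\lambda'|\,\nu(z_p,z_q).
\end{equation}

We now balance the two types. Let $\rho=e^{(k_1-k_0)/4}$. For an even vertex $v$ put
\[ \Phi(v)=\int\log\delta_P(v,o)\,d\mu+\operatorname{type}(v)\log\rho . \]
This is finite if $v$ is regular and $-\infty$ otherwise. For regular $v$ put $b_v=\rho\beta_v$ in type $0$ and $b_v=\rho^{-1}\beta_v$ in type $1$.

\begin{Proposition}\label{prop:Phi}
Let $v$ be a regular even vertex and $(x,y)$ a square at $v$.
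\begin{enumerate}
\item[(a)] $\Phi(v(x,y))-\Phi(v)=\int\log|b_v(x,y)|\,d\mu$.
\item[(b)] $\int\log|\det b_v|\,d\mu=\frac12\log\nu$.
\item[(c)] Let $v=Go$ with $G\in\SL_2(R)$, and use $G$ to identify $U_p$ and $U_q$ with $K^2$. Then $\Phi(v(x,y))-\Phi(v)=\frac14\log\nu+\log|x\wedge y|$.
\item[(d)] If $v(x,y)$ is regular, then $\log|b_v(x,y)|$ has distance at most $C$ from its mean in $L^1(\mu)$, where $C$ depends only on $X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (a) follows from \eqref{eq:cocycle} and \eqref{eq:beta}. Part (b) holds because $k_0+2\log\rho=k_1-2\log\rho=\frac12\log\nu$. In (c) we may take $v=o$ by \eqref{eq:invariance}, and then $|b_v(x,y)|=\rho\,|\sigma|\,|x\wedge y|$.

For (d) we may assume $g\ge1$, and by symmetry that $v$ has type $0$. Choose an element $s_0\in W$ in the complexification of $z_p^{-1}\Lambda_p\oplus\Lambda_q$ with class $x$ at $p$. The element of $W_P$ which defines $Sx$ is $s_0-\sum_a(\Delta_a/\Delta)s_a$, where $\Delta_a$ arises from $\Delta$ by replacing $s_a$ by $s_0$. As functions of a single $P_j$, all these determinants are linear combinations of the functions $\det(s_a,s_{a'})$, whose poles are bounded by $(4g-2)P_0+2p+2q$. So $b_v(x,y)$ is a rational function on $X^g$ of degree at most $4g+2$ in each variable.

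Fix a smooth volume form of mass one on $X$. If $\varphi\neq0$ is a meromorphic function of degree $e$, then $\log|\varphi|$ differs from its mean by a signed sum of $2e$ Green functions. The $L^1$-norm of a Green function is bounded independently of its pole. Averaging over one variable at a time, we see that $\log|b_v(x,y)|$ has bounded $L^1$-distance from a constant with respect to the product measure. Since $\mu$ has bounded density with respect to this measure, (d) follows.
\end{proof}

\section{Frieze patterns and closed paths}\label{sec:paths}

In this section we attach a finite set of squares to a non-constant frieze pattern, and prove the inequality which will be used at its vertices.

Recall that a \emph{non-zero frieze pattern} of height $n$ over an integral domain is an array $(c_{i,j})$, indexed by integers with $i\le j\le i+n+3$, subject to the following conditions. We have $c_{i,i}=c_{i,i+n+3}=0$ and $c_{i,i+1}=c_{i,i+n+2}=1$, all other entries are non-zero, and $c_{i,j}c_{i+1,j+1}-c_{i,j+1}c_{i+1,j}=1$ whenever the four entries are defined.

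\begin{Definition}
A \emph{polygon} of length $m\ge3$ over $R$ is a sequence $(u_i)_{i\in\Z}$ in $R^2$ with $\det(u_i,u_{i+1})=1$ and $u_{i+m}=\pm u_i$, such that $u_0,\dots,u_{m-1}$ are pairwise linearly independent. Its \emph{quiddity entries} $a_i\in R$ are defined by $u_{i+1}=a_iu_i-u_{i-1}$. It is \emph{constant} if all $a_i$ lie in $A$.
\end{Definition}

It is well known that a non-zero frieze pattern of height $n$ has the form $c_{i,j}=\det(u_i,u_j)$ for a polygon of length $m=n+3$, with $a_i=c_{i-1,i+1}$; see \cite{Cox71,MG15}. If the polygon is constant, then all $c_{i,j}$ lie in $A$.

Let $u,u'\in R^2$ have determinant $\pm1$. For $k,l\in\Z$ let $[k,l]_{u,u'}$ be the vertex of $T_p\times T_q$ given by
\begin{align*}
\Lambda_p&=K[[z_p]]\,z_p^{-\lceil k/2\rceil}u\oplus K[[z_p]]\,z_p^{\lfloor k/2\rfloor}u',\\
\Lambda_q&=K[[z_q]]\,z_q^{-\lfloor l/2\rfloor}u\oplus K[[z_q]]\,z_q^{\lceil l/2\rceil}u'.
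\end{align*}
Increasing $k$ or $l$ by one means following the edge given by the line of $u$. Decreasing it means following the line of $u'$. For $k\ge1$ the even vertex $[k,k]_{u,u'}$ is not regular. Indeed, the divisor $D_P+\lceil k/2\rceil p+\lfloor k/2\rfloor q$ has degree at least $g$, so it has a section $s\ne0$, and $su$ lies in $W_P$ and in both complexified lattices.

Now fix a non-constant polygon, and let $d\ge1$ be the largest order of a pole of its quiddity entries. Put $G_i=(u_i,u_{i+1})\in\SL_2(R)$ and $o_i=G_io$. Then $o_{i-1}=o_i$ if and only if $a_i$ is constant, so the $o_i$ are not all equal. Since $u_{i+1}=a_iu_i-u_{i-1}$, we have
\[ [d,d]_{u_i,u_{i-1}}=[d,d]_{u_i,u_{i+1}}. \]
Let $\gamma_i$ be the path from $o_{i-1}$ to $o_i$ which runs through
\[ [0,0],\ [1,0],\ [1,1],\ [2,1],\ \dots,\ [d,d] \]
for the basis $(u_i,u_{i-1})$ and then backwards through the same list for $(u_i,u_{i+1})$. The only regular even vertices on $\gamma_i$ are its two ends.

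From now on all chains have coefficients in $\Z/2\Z$. The cycle $\gamma=\gamma_1+\dots+\gamma_m$ lies in $Y_p\times Y_q$, where $Y_p$ and $Y_q$ are the finite subtrees traced out by the projections of the paths. This product is contractible, so it contains a $2$-chain $c$ with $\partial c=\gamma$. Let $\cS$ be the set of even corners of the squares of $c$. For $v\in\cS$ let $\Gamma_v$ be the bipartite graph with an edge between $x$ and $y$ for every square $(x,y)$ of $c$ at $v$.

\begin{Lemma}\label{lem:link}
\begin{enumerate}
\item[(a)] Every $o_i$ belongs to $\cS$, and there is $w\in\cS$ with $\Phi(w)\ge\Phi(o_i)+\frac14\log\nu$.
\item[(b)] If $v\in\cS$ is regular and different from all $o_i$, then $\Gamma_v$ contains a cycle.
\end{enumerate}
\end{Lemma}

\begin{proof}
An edge of $T_p\times T_q$ at $v$ lies in an odd number of squares of $c$ if and only if it occurs in $\gamma$. In (b) the vertex $v$ is not on $\gamma$. So all degrees in the finite non-empty graph $\Gamma_v$ are even, and it contains a cycle.

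For (a) put $v=o_i$. If $o_j=v$, then $G_i^{-1}G_j$ has no poles, so $u_j,u_{j+1}\in G_iA^2$. Hence, whenever $\gamma_j$ begins or ends at $v$, it does so along the line of $u_j$ in $U_p\cong K^2$. These lines are distinct for distinct $j$ modulo $m$. Choose $j$ with $o_{j-1}\ne v=o_j$. The corresponding edge is traversed exactly once, so it occurs in $\gamma$, and $v\in\cS$.

No line of $U_q$ occurs in $\gamma$. Therefore some $y$ is joined in $\Gamma_v$ to two different lines of $U_p$. One of them is different from the line of $y$, and the claim follows from Proposition \ref{prop:Phi}(c) and \eqref{eq:discrete}.
\end{proof}

The cycles in Lemma \ref{lem:link}(b) may be arbitrarily long. The next lemma selects four of their edges, independently of the bilinear form. This will allow us to integrate over $P$.

\begin{Lemma}\label{lem:four}
Let $U,U'$ be complex planes with norms on $\bigwedge^2U$ and $\bigwedge^2U'$. Let $r\ge2$, and let $x_j\in U$ and $y_j\in U'$, for $j\in\Z/r\Z$, satisfy
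\[ |x_j\wedge x_{j+1}|\ge n_0>0,\qquad|y_j\wedge y_{j+1}|\ge1. \]
After a cyclic shift of the indices, there is a number $\theta<4/n_0$ such that every bilinear form $b$ on $U\times U'$ satisfies
\[ |\det b|\le\theta B^2,\quad\text{where }B=\max\bigl\{|b(x_1,y_1)|,|b(x_2,y_1)|,|b(x_2,y_2)|,|b(x_3,y_2)|\bigr\}. \]
Equality implies that all four values are equal to $B$. If $r=2$, then $\theta\le2/n_0$. If all $|x_i\wedge x_j|$ are integers, then $\theta\le3$.
\end{Lemma}

\begin{proof}
Shift the indices so that $x_2$ is a longest $x_j$ for some Hermitian norm. Regard $n_{ij}=x_i\wedge x_j$ as a complex number, and put $n=|n_{12}|$, $n'=|n_{23}|$, $n''=|n_{13}|$. We have
\[ n_{13}x_2=n_{23}x_1+n_{12}x_3. \]
This gives $n''<n+n'$: either $n''=0$, or $x_1,x_3$ are independent and the triangle inequality is strict.

Put $f=b(\cdot,y_1)$ and $f'=b(\cdot,y_2)$, so that $|f\wedge f'|\ge|\det b|$. Substituting the above relation in $n_{12}\,f\wedge f'=f(x_1)f'(x_2)-f(x_2)f'(x_1)$ yields
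\[ n_{12}n_{23}\,f\wedge f'=n_{23}f(x_1)f'(x_2)-n_{13}f(x_2)f'(x_2)+n_{12}f(x_2)f'(x_3). \]
The inequality and the statement on equality follow, with
\[ \theta=\frac{n+n'+n''}{nn'}<\frac2n+\frac2{n'}\le\frac4{n_0}. \]
If $r=2$, then $n''=0$. In the integral case $n+n'+n''\le2n+2n'-1\le3nn'$.
\end{proof}

\section{Non-zero frieze patterns over rings of algebraic functions}\label{sec:curves}

We can now prove our criterion for curves of arbitrary genus.

\begin{Theorem}\label{thm:general}
For every compact Riemann surface $X$ there is a constant $\nu_0(X)$ with the following property. If $\nu(z_p,z_q)>\nu_0(X)$, then all entries of all non-zero frieze patterns over $R(z_p,z_q)$ lie in $A$.

In particular, for arbitrary $z_p,z_q$ we have $R(z_p/\lambda,z_q/\lambda')^\circ=A^\circ$ for all but finitely many pairs of non-zero elements $\lambda,\lambda'\in A$.
\end{Theorem}

\begin{proof}
Let $\nu_0(X)=16e^{16C}$, with $C$ as in Proposition \ref{prop:Phi}(d). Suppose that $\nu>\nu_0(X)$ and that there is a non-constant polygon. Let $v$ maximize $\Phi$ on the finite set $\cS$. By Lemma \ref{lem:link}(a), the vertex $v$ is regular and different from all $o_i$. So $\Gamma_v$ contains a cycle $x_1,y_1,\dots,x_r,y_r$.

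By \eqref{eq:discrete}, Lemma \ref{lem:four} applies with $n_0=1$. It gives four squares $(x,y)$ of $c$ at $v$ such that, for almost all $P$,
\[ \log|\det b_v|\le\log4+2\max_{(x,y)}\log|b_v(x,y)|. \]
By the choice of $v$ and Proposition \ref{prop:Phi}(a), each of the four logarithms on the right has mean at most zero. By Proposition \ref{prop:Phi}(d), the integral of its positive part is at most $C$. Integrating and using Proposition \ref{prop:Phi}(b), we obtain $\frac12\log\nu\le\log4+8C$, a contradiction.

The last assertion follows from \eqref{eq:scaling}, as $A$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (ii) fails, then $\cO_K$ has infinitely many units $a$. Each quiddity cycle $(a,2/a,a,2/a)$ gives a frieze pattern of height $1$ over every $R_M$, so (i) fails.

Assume (ii). Let $X$ be the Riemann surface of $F$ over $\C$, and let $z_p,z_q\in F$ be local parameters at the two places. The expansions $\sum_j\alpha_jz^j$ of the $f_i$ at these places are algebraic Laurent series over $K$. By Eisenstein's theorem there is a positive integer $\lambda$ such that $\lambda^j\alpha_j\in\cO_K$ for all these series and all $j\ge1$. Replacing $\lambda$ by a multiple, we may assume that $\lambda^2\nu(z_p,z_q)>\nu_0(X)$.

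Let $M$ be a common denominator of the finitely many non-zero numbers $\lambda^j\alpha_j$ with $j\le0$. Then $R_M\subseteq R(z_p/\lambda,z_q/\lambda)$. By \eqref{eq:scaling} and Theorem \ref{thm:general}, the non-zero frieze patterns over $R_M$ are exactly those over $\cO_K$. Statements (1) and (3) of the introduction finish the proof.
\end{proof}

\section{Non-zero frieze patterns over rings of Laurent polynomials}\label{sec:laurent}

In this section $X$ is the projective line with coordinate $t$, and $0\ne N\in A$. We take
\[ p=\infty,\qquad q=0,\qquad P_0=1,\qquad z_p=1/t,\qquad z_q=t/N. \]
Then $A[t,N/t]\subseteq R(z_p,z_q)$. The functions defining $\sigma$ and $\sigma'$ are $t-1$ and $N/t-N$, so $\nu=|N|$. There is no averaging, and Proposition \ref{prop:Phi} reads
\begin{equation}\label{eq:genus0}
|b_v(x,y)|=e^{\Phi(v(x,y))-\Phi(v)},\qquad|\det b_v|=|N|^{1/2}.
\end{equation}

\begin{Theorem}\label{thm:constant}
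Suppose that $|N|\ge16$, or that $A=\Z$ and $|N|\ge9$. Then every polygon over $A[t,N/t]$ is constant.
\end{Theorem}

\begin{proof}
Suppose not. Among the vertices maximizing $\Phi$ on $\cS$, choose $v$ whose component in $T_p$ is farthest from that of $o$. By Lemma \ref{lem:link}, the vertex $v$ is regular and $\Gamma_v$ contains a cycle. Lemma \ref{lem:four} and \eqref{eq:genus0} give $|N|^{1/2}\le\theta B^2$ with $B\le1$.

Since $\theta<4$, and $\theta\le3$ for $A=\Z$, this is only possible if $A=\Z$, $|N|=9$, $B=1$ and equality holds. In that case $v(x_1,y_1)$ and $v(x_2,y_1)$ also maximize $\Phi$. Their components in $T_p$ are two different neighbours of that of $v$, so one of them is farther from the component of $o$. This contradicts the choice of $v$.
\end{proof}

For $|N|\ge4$, cycles of length four in $\Gamma_v$ still obey the maximum principle. Longer cycles occur only over branch points of $Y_p$, and the number of these is bounded in terms of $m$. This leads to an upper bound for $\Phi$ which is linear in $d$, and we shall compare it with a quadratic lower bound.

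In the next two lemmas we use the notation of Section \ref{sec:paths}, and normalize the polygon so that one of the $G_i$ is the identity matrix. By \eqref{eq:cocycle} and \eqref{eq:invariance}, the map $G\mapsto\Phi(Go)$ is a homomorphism to $\mathbb{R}$ on the matrices over $R$ of determinant $\pm1$. Every $G_j$ is a product of the involutions $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&a\\0&-1\end{smallmatrix}\right)$ with $a\in R$. Hence $\Phi(o_j)=0$ for all $j$.

\begin{Lemma}\label{lem:upper}
If $|N|\ge4$, then $\Phi(v)\le m^2d\log2$ for all $v\in\cS$.
\end{Lemma}

\begin{proof}
The tree $Y_p$ is traced out by a closed path made of $2m$ geodesic segments of length $d$. So it has diameter at most $md$ and at most $2m$ leaves. In particular, its set $\mathcal{B}$ of vertices of degree at least three has at most $2m$ elements. Fix a vertex $\xi_0$ of $Y_p$ and $\varepsilon>0$, and define on $Y_p$
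\[ \psi(\xi)=\frac{\log2}{2}\sum_{\zeta\in\mathcal{B}}\operatorname{dist}(\xi,\zeta)+\varepsilon\operatorname{dist}(\xi,\xi_0)^2. \]
For distinct neighbours $\xi',\xi''$ of $\xi$, the number $\psi(\xi')+\psi(\xi'')-2\psi(\xi)$ is positive, and it exceeds $\log2$ if $\xi\in\mathcal{B}$. We regard $\psi$ as a function on $\cS$ through the first component.

Let $v$ maximize $\Phi+\psi$ on $\cS$, and suppose that $v$ is none of the $o_j$. Then $\Gamma_v$ contains a cycle $x_1,y_1,\dots,x_r,y_r$. Let $\xi$ be the first component of $v$, and $\xi_j$ its neighbour in the direction $x_j$. Put $x_j'=e^{\psi(\xi_j)-\psi(\xi)}x_j$. We apply Lemma \ref{lem:four} to the $x'_j$ and the $y_j$. By \eqref{eq:genus0} and the choice of $v$ we have $B\le1$, so $2\le|N|^{1/2}\le\theta$.

If $\xi\notin\mathcal{B}$, then $r=2$ and we can take $n_0>1$. If $\xi\in\mathcal{B}$, then we can take $n_0>2$. In both cases $\theta<2$, a contradiction.

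Thus the maximum is attained at some $o_j$, and $\Phi\le\max\psi$ on $\cS$. Letting $\varepsilon$ tend to zero gives the bound.
\end{proof}

\begin{Lemma}\label{lem:lower}
Suppose that $a_i$ has a pole of order $d\ge2$ at $p$, and that $G_i$ is the identity matrix. Then there is $v\in\cS$ with $\Phi(v)\ge\frac14(d-1)^2\log|N|$.
\end{Lemma}

\begin{proof}
For a lattice $\Lambda$ at $p$ or $q$, write $\Lambda\cap K((z))u_j=K[[z]]z^{-e}u_j$ and put $h^j(\Lambda)=2e-\ind\Lambda$. This function changes by $\pm1$ along each edge of the tree. On the two components of $[k,l]_{u_j,u'}$ it takes the values $k$ and $l$. For a vertex $v=(\Lambda_p,\Lambda_q)$ put $h^j(v)=h^j(\Lambda_p)+h^j(\Lambda_q)$, so that $h^j\ge0$ on $\gamma_j$. We abbreviate $h=h^i$.

Let $j\not\equiv i$ modulo $m$, and put $f=\det(u_i,u_j)\ne0$. The determinant of two vectors of $\Lambda$ has order at least $-\ind\Lambda$, whence $h(\Lambda)+h^j(\Lambda)\le2\ord f$. Since $\ord_pf+\ord_qf\le0$, it follows that $h\le0$ on $\gamma_j$.

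We first find $v=(\Lambda_p,\Lambda_q)\in\cS$ with $h(\Lambda_p)=d-1=-h(\Lambda_q)$. Let $c^+$ be the sum of those squares of $c$ on which $h\ge0$. On edges where $h\ge1$, the chain $\partial c^+$ agrees with $\partial c$, and hence with $\gamma_i$. Therefore $\gamma'=\partial c^++\gamma_i$ consists of edges on which $h$ takes the values $0$ and $1$. Its boundary is $o_{i-1}+o_i$. So its projection to the tree $T_p$ is the geodesic between the first components of $o_{i-1}$ and $o_i$.

As $a_i$ has a pole of order exactly $d$, the projection of $\gamma_i$ does not backtrack and is this geodesic. It contains an edge on which $h$ takes the values $d-1$ and $d$. Choose an edge of $\gamma'$ above it, and let $v$ be the end with $h(v)=0$. Then $h(\Lambda_p)=d-1>0$. The only vertices of $\gamma_i$ with $h=0$ are $o_{i-1}$ and $o_i$, so $v$ is not on $\gamma_i$. Hence the chosen edge belongs to $\partial c^+$, and $v\in\cS$.

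Next we compute $\Phi$ at the vertices $w_k=[k,-k]_{u_i,u_{i+1}}$. They are regular, because a divisor of degree $-1$ has no non-zero section. At $w_k$ the map $S$ is diagonal, so \eqref{eq:genus0} gives
\[ \Phi(w_{k+1})+\Phi(w_{k-1})-2\Phi(w_k)=\tfrac12\log|N|. \]
We have $\Phi(w_0)=0$, and $\Phi(w_1)=\frac14\log|N|$ by Proposition \ref{prop:Phi}(c). Thus $\Phi(w_k)=\frac14k^2\log|N|$.

It remains to compare $v$ with $w=w_{d-1}$. These vertices have the same type. At each place their lattices have the same intersection with the first coordinate axis, and the same projection to the second. To compute $\delta_P(v,w)$, use the common sublattices $z^kK[[z]]^2$ with $k$ large, and filter both quotients by the first coordinate axis.

The projection $\pi:V\to\Lambda_w$ acts on the two coordinates separately. It therefore induces the identity both on the subspaces and on the quotients of this filtration. The two integral structures agree on the subspaces. On the quotients, the structure for $w$ consists of all classes with coefficients in $A$, and so contains the structure for $v$. Hence $\delta_P(v,w)\ge1$, that is, $\Phi(v)\ge\Phi(w)$.
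\end{proof}

\begin{Theorem}\label{thm:finite}
Let $N\in A$ with $|N|\ge4$. The quiddity entries of a non-zero frieze pattern of height $n$ over $A[t,N/t]$ have poles of order at most $2(n+3)^2+1$. There are only finitely many such frieze patterns for each $n$.
\end{Theorem}

\begin{proof}
Put $m=n+3$, and let $d$ be the largest order of a pole. For the first claim we may assume $d\ge2$. Applying the automorphism $t\mapsto N/t$ if necessary, we may also assume that this order occurs at $p$. Lemmas \ref{lem:upper} and \ref{lem:lower} give $(d-1)^2\le2m^2d$. Hence $d\le d_0:=2m^2+1$.

All entries of the frieze pattern are therefore Laurent polynomials over $A$ with exponents in $[-md_0,md_0]$. By periodicity there are at most $m^2$ different non-zero entries. Together they have at most $2m^3d_0$ zeros in $\C^\times$. So for at least $2d_0+1$ of the integers $t_0$ with $1\le t_0\le2m^3d_0+2d_0+1$, evaluation at $t_0$ gives a non-zero frieze pattern over $t_0^{-md_0}A$.

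By statement (1) of the introduction, there are finitely many possibilities for each of these evaluations. A quiddity entry is determined by its values at $2d_0+1$ points, and the quiddity entries determine the frieze pattern.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laurent}]
Parts (b) and (c) follow from Theorems \ref{thm:finite} and \ref{thm:constant}. For (a), the cycles
\[ (t,2/t,t,2/t)\qquad\text{and}\qquad(t,3/t,t,3/t,t,3/t) \]
are quiddity cycles of non-zero frieze patterns. This settles $|N|=2$ and $|N|=3$. For $|N|=1$ use the first cycle together with its image under $t\mapsto1/t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nagao}]
Note that $R^\times=\{\pm1\}$ and $R\cap\Q=\Z$. Consider the bipartite graph whose vertices are the subgroups $G\Z^2\subseteq R^2$ and the pairs $\pm G\binom10$, for $G\in E_2(R)$, with edges given by containment. The group $E_2(R)$ acts transitively on the edges. The ends of the standard edge have stabilizers $\SL_2(\Z)$ and $B(R)$. These generate $E_2(R)$, so the graph is connected. By \cite[Chapter I, \S4, Theorem 6]{Ser80} it suffices to show that it has no cycle.

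Let $L_1,\pm w_1,\dots,L_k,\pm w_k$ be a shortest cycle. If $G\Z^2$ and $G'\Z^2$ have two common neighbours, then $G^{-1}G'$ has rational entries, so the subgroups are equal. Hence $k\ge3$, and by minimality the only common neighbour of two different $L_i$ is the one given by the cycle, if any.

Join $\pm w_{i-1}$ to $\pm w_i$ by a simple path in the Farey graph of $L_i$, whose edges are the bases of $L_i$ up to signs. With suitable signs these paths form a polygon over $R$; its vectors are pairwise independent because they are unimodular and distinct up to units. By Theorem \ref{thm:constant} the polygon is constant. So all pairs of consecutive vectors span the same subgroup, which contradicts $L_1\ne L_2$.
\end{proof}

\begin{Remark}\label{rem:open}
\begin{enumerate}
\item[(i)] For $|N|=1$ the ring $\Z[t,N/t]$ has infinitely many units, and hence infinitely many frieze patterns of height $1$. Within this family, the finiteness question is therefore open exactly for $|N|\in\{2,3\}$.
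\item[(ii)] We have not determined the frieze subring for $4\le|N|\le8$. By Theorem \ref{thm:finite}, a single non-constant frieze pattern in this range would show that the hypothesis $R^\circ\subseteq\overline{\Q}$ cannot be removed from \cite[Theorem 1.1]{CHP}.
\item[(iii)] With three or more places at infinity, a cycle in $\Gamma_v$ may involve more than two trees, and Lemma \ref{lem:four} does not apply. We do not know whether Theorem \ref{thm:main} holds without the assumption on the poles.
\end{enumerate}
\end{Remark}

\end{document}
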